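\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newcommand{\CC}{\mathcal{C}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Var}{\mathrm{Var}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\one}{\mathbf{1}}

\title{Optimal exit time tails from pairwise decorrelation\\ in hidden Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\omega_t$ be a stationary Markov process and $\CC$ an event of probability $p$. Hammond, Mossel and Pete bounded the probability of staying in $\CC$ throughout $[0,t]$ in terms of the rate at which $\CC$ decorrelates, and asked whether exponential decorrelation forces an exponential tail. We find the optimal bound for every rate of decorrelation, up to a constant factor and a factor $1+\epsilon$ in time. For reversible processes we prove a stronger bound, which is optimal up to a factor $2+\epsilon$ in time.

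The answer to their question is no, even for irreducible reversible chains. For a reversible process in continuous time in which the correlations of $\CC$ are $O(e^{-\gamma t})$, the largest possible tail is $\exp\big(-(4+o(1))\sqrt{\gamma t\log(1/p)}\,\big)$.
\end{abstract}

\section{Introduction}

We determine how heavy the {\bf exit time tail}
$$
u(t):=\P\big[\omega_s\in\CC\ \ \forall s\in[0,t]\big]
$$
of a stationary Markov process can be, given only the rate at which the event $\CC$ decorrelates.

For a reversible chain with a spectral gap, $u$ decays exponentially \cite{AKS}. Hammond, Mossel and Pete \cite{HMP}, motivated by dynamical percolation, replaced the gap by a hypothesis on $\CC$ alone. If $\CC$ has probability $p$ and decorrelates at rate $d$, in the sense of (\ref{e.decorr}) below, then their Theorem~1.1 gives
\begin{equation}\label{e.HMP}
u(t)\le \min_{k\ge1}\Big\{\Big(\frac{p+1}{2}\Big)^k+\frac{16p}{(1-p)^2}\,d\Big(\frac{2t}{k}\Big)\Big\}.
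\end{equation}
The bound is $t^{-\alpha+o(1)}$ for $d(t)=t^{-\alpha}$, and $\exp(-t^{\alpha/(1+\alpha)+o(1)})$ for $d(t)=\exp(-t^\alpha)$. They showed that the first exponent is sharp for $\alpha<1/2$. They suspected that the second is not, and asked whether an exponential $d$ implies an exponential bound on $u$ \cite[Question~3.1]{HMP}.

The closest other work that we know concerns large deviations in dynamical systems, under an $L^1$ version of (\ref{e.decorr}). Melbourne \cite{Mel} obtained $O(t^{-\alpha})$ in the polynomial case. His method adapts to (\ref{e.decorr}), so we do not count the removal of the factor $t^{o(1)}$ as new. In the stretched exponential case, Aimino and Freitas \cite{AF}, improving on \cite{AFLV}, obtained $\exp(-ct^{\alpha/(1+\alpha)})$ for some $c>0$, and asked whether this exponent is optimal. The examples in \cite{NT,CDM} do not settle either question: those that lose in the exponent use unbounded observables.

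Theorem~\ref{t.general} below replaces (\ref{e.HMP}) by a bound that is attained for every $d$. Theorems~\ref{t.rev} and~\ref{t.exp} measure what is gained from reversibility. Both questions are answered along the way.

\subsection{Exiting an event with a given rate of decorrelation}

Let $(\omega_t)$ be a Markov process in discrete or continuous time, run from a stationary probability measure $\pi$. Write $T_t$ for its Markov operators and $(\cdot,\cdot)$ for the inner product of $L^2(\pi)$. In continuous time the semigroup is assumed strongly continuous. Put
$$
f=\one_\CC,\qquad p=\pi(\CC)\in(0,1),\qquad \ell=\log(1/p).
$$
As in \cite{HMP}, our hypothesis is
\begin{equation}\label{e.decorr}
\Var[T_tf]\le d(2t)\,\Var[f]\qquad\text{for all }t\ge0.
\end{equation}
For a reversible process the left side equals $\P[\omega_0,\omega_{2t}\in\CC]-p^2$.

Since $\Var[T_tf]$ is non-increasing, we may assume that $d:[0,\infty)\to[0,1]$ is non-increasing, with $d(0+)=1$. We also assume that $d(t)\to0$ as $t\to\infty$. In discrete time we set $T_t=T_{\lfloor t\rfloor}$ and take $d$ constant on each interval $[2j,2j+2)$.

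For $t>0$, let $\Psi(t)$ be the unique $\delta\in(0,1)$ for which
\begin{equation}\label{e.Psi}
J(\delta):=\int_0^\infty\log^+\frac{d(2s)}{\delta}\,ds=t.
\end{equation}

\begin{theorem}\label{t.general}
\begin{enumerate}
\item[(i)] If (\ref{e.decorr}) holds, then, for all $\beta\in(0,\ell)$ and $t>0$,
$$
u(t)\le (e^{-\beta}-p)^{-2}\,\Psi(\beta t).
$$
\item[(ii)] Let $p$ and $d$ be given, with $d=1$ near $0$ (which is automatic in discrete time). There are an ergodic Markov process and an event of probability $p$ that satisfy (\ref{e.decorr}) and, for all $t>0$,
$$
u(t)\ge (1-p)p^3\,\Psi(\ell t).
$$
\end{enumerate}
\end{theorem}

\begin{corollary}\label{c.rates}
Let $\alpha,\gamma>0$ and $K=\gamma^{1/(1+\alpha)}\big(2(1+1/\alpha)\ell\big)^{\alpha/(1+\alpha)}$. Under (\ref{e.decorr}), as $t\to\infty$,
$$
u(t)\le\begin{cases}
O(t^{-\alpha}) &\text{if } d(t)=\Theta(t^{-\alpha}),\\[2pt]
\exp\big(-(K+o(1))\,t^{\alpha/(1+\alpha)}\big) &\text{if } d(t)=\exp\big(-(\gamma+o(1))t^\alpha\big).
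\end{cases}
$$
The process of Theorem~\ref{t.general}(ii) attains both bounds, including the constant $K$. Moreover, it has $u(t)=e^{-o(t)}$ whenever $d$ is everywhere positive, however fast $d$ decays.
\end{corollary}

\subsection{Exiting an event in a reversible process}

For reversible processes the role of $\Psi$ is taken by
$$
\Phi(t):=\sup_{s>0}\,d(2s)\,e^{-t/s}.
$$

\begin{theorem}\label{t.rev}
\begin{enumerate}
\item[(i)] If the process is reversible and (\ref{e.decorr}) holds, then, for all $\beta\in(0,\ell)$ and $t>0$,
$$
u(t)\le C_{p,\beta}\,\Phi(\beta t).
$$
\item[(ii)] Let $p$ be given, and let $d(t)=\int e^{-\gamma t}\,\nu(d\gamma)$ for a probability measure $\nu$ on $(0,\infty)$. There are an irreducible reversible chain in continuous time, on a countable state space, and an event of probability $p$ that satisfy (\ref{e.decorr}) and, for all $\beta>\ell$ and $t>0$,
$$
u(t)\ge c_{p,\beta}\,\Phi(2\beta t).
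$$
\end{enumerate}
\end{theorem}

The form of $d$ in (ii) is no real restriction. By the spectral theorem, the normalized correlation function of any decorrelating event in a reversible continuous time process has this form. Examples are $(1+t)^{-\alpha}$ for $\alpha>0$ and $\exp(-t^\alpha)$ for $\alpha\le1$.

For exponential decorrelation we can close the gap between (i) and (ii).

\begin{theorem}\label{t.exp}
\begin{enumerate}
\item[(i)] Suppose that the process is reversible, time is continuous, and (\ref{e.decorr}) holds with $d(t)=O(e^{-\gamma t})$. Then, for all $\epsilon,t>0$,
$$
u(t)\le C_{p,\epsilon}\exp\big(-(4-\epsilon)\sqrt{\gamma\ell t}\,\big).
$$
\item[(ii)] For $d(t)=e^{-\gamma t}$, the chain of Theorem~\ref{t.rev}(ii) satisfies
$$
u(t)\ge c_p\,(1+\gamma t)^{-3/2}\exp\big(-4\sqrt{\gamma\ell t}\,\big).
$$
\end{enumerate}
\end{theorem}

Thus \cite[Question~3.1]{HMP} has a negative answer, even for reversible chains. The same is true in discrete time, since observing the chain only at integer times preserves (\ref{e.decorr}) and can only increase $u$.

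\medskip
\noindent{\bf Remark.} The bounds can be compared through the graph of $s\mapsto\log^+(d(2s)/\delta)$. Each says that $u(t)=O(\delta)$ once $t$ exceeds a constant times a certain area. For (\ref{e.HMP}), this is the area of the smallest rectangle containing the graph. For Theorem~\ref{t.general}, it is the area under the graph. For Theorem~\ref{t.rev}, it is the area of the largest rectangle under the graph.

When $d(t)=O(e^{-\gamma t})$, all the bounds have the form $\exp(-(c+o(1))\sqrt{\gamma\ell t}\,)$. The proof of (\ref{e.HMP}), with its parameters optimized, gives $c=\sqrt2$. The optimal value is $c=2$ in general, and $c=4$ for reversible processes in continuous time.

\medskip
Section~\ref{s.proofs} proves the upper bounds. The examples, and the case that we leave open, are in Section~\ref{s.examples}.

\section{Proofs}\label{s.proofs}

\subsection{Exiting an event with a given rate of decorrelation}\label{ss.general}

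Let $N(x)$ be the Lebesgue measure of $\{s\ge0: d(2s)\ge x\}$. The function $N$ is non-increasing, is positive and finite on $(0,1)$, and vanishes on $(1,\infty)$. By Fubini's theorem,
\begin{equation}\label{e.J}
J(\delta)=\int_\delta^\infty N(x)\,\frac{dx}{x}.
\end{equation}
Hence $J$ is a decreasing bijection from $(0,1)$ to $(0,\infty)$, and $\Psi$ is well defined.

The argument in \cite{HMP} inspects the process at equally spaced times. We instead let the spacing grow as the probability of survival falls.

\begin{proof}[Proof of Theorem~\ref{t.general}(i)]
Let $E_t$ be the event that the process stays in $\CC$ during $[0,t]$. By the Markov property and the Cauchy--Schwarz inequality,
\begin{equation}\label{e.rec}
u(t+s)\le \E\big[\one_{E_t}\,T_sf(\omega_t)\big]\le p\,u(t)+\sqrt{u(t)\,p(1-p)\,d(2s)}.
\end{equation}
Put $\lambda=e^{-\beta}\in(p,1)$ and $\eta=(\lambda-p)^2/(p(1-p))$. If $u(t)\le\lambda^j$ and $d(2s)\le\eta\lambda^j$, then (\ref{e.rec}) gives $u(t+s)\le\lambda^{j+1}$. The condition on $s$ holds for all $s>N(\eta\lambda^j)$. In discrete time, $N(\eta\lambda^j)$ is an integer and the condition holds for $s=N(\eta\lambda^j)$ as well. By induction and the monotonicity of $u$,
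\begin{equation}\label{e.ind}
u(t)\le\lambda^k\qquad\text{whenever}\qquad t>\sum_{j=0}^{k-1}N(\eta\lambda^j).
\end{equation}

Fix $t>0$ and $\delta>\Psi(\beta t)$, so that $J(\delta)<\beta t$. It is enough to show that $u(t)\le\delta/(\lambda-p)^2$. This is trivial if $\delta>\eta$. Otherwise, let $k\ge0$ be maximal with $\eta\lambda^k\ge\delta$. Since $N$ is non-increasing,
$$
\beta\sum_{j=0}^{k-1}N(\eta\lambda^j)\le\int_{\eta\lambda^k}^{\eta}N(x)\,\frac{dx}{x}\le J(\delta)<\beta t.
$$
So (\ref{e.ind}) gives $u(t)\le\lambda^k<\delta/(\eta\lambda)\le\delta/(\lambda-p)^2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.rates}]
In the polynomial case, $N(x)=\Theta(x^{-1/\alpha})$ as $x\to0$. Then (\ref{e.J}) gives $J(\delta)=\Theta(\delta^{-1/\alpha})$, and so $\Psi(t)=\Theta(t^{-\alpha})$.

In the second case, $N(e^{-y})\sim\frac12(y/\gamma)^{1/\alpha}$ as $y\to\infty$. Hence
$$
J(e^{-v})=\int_0^vN(e^{-y})\,dy\sim\frac{\alpha}{2(1+\alpha)}\,\gamma^{-1/\alpha}\,v^{1+1/\alpha},
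$$
and $\log(1/\Psi(\ell t))\sim Kt^{\alpha/(1+\alpha)}$.

If $d$ is everywhere positive, then $N(x)\to\infty$ as $x\to0$. Hence $J(e^{-v})/v\to\infty$, and $\Psi(t)=e^{-o(t)}$. All the claims now follow from the two parts of Theorem~\ref{t.general}, with $\beta\uparrow\ell$ in the second case.
\end{proof}

\subsection{Exiting an event in a reversible process}

As in \cite{HMP}, we use the states from which $\CC$ is still likely after time $s$, namely the sets $\{T_sf>\lambda\}$. Reversibility lets us multiply two costs that are added in (\ref{e.HMP}): the cost of visiting such a set, and the cost of surviving before and after the visit.

\begin{proposition}\label{p.product}
For a reversible process, any $\lambda\in(0,1)$ and any $t>0$,
$$
u(t)\le\sum_{k\ge1}(k+1)\,\lambda^{k-2}\,\pi\big(T_{t/k}f>\lambda\big).
$$
\end{proposition}

\begin{proof}
Let $s_k=t/k$, rounded down in discrete time, and put
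$$
B_k=\{T_{s_k}f>\lambda\},\qquad \Gamma_k=\{js_k:0\le j\le k\}\subseteq[0,t].
$$
Let $H_k$ be the event that $\omega_r\in\CC\setminus B_k$ for all $r\in\Gamma_k$. If $s_k=0$, then $B_k=\CC$ and $H_k$ is empty.

From a state outside $B_k$, the process is in $\CC$ after time $s_k$ with probability at most $\lambda$. Therefore, from almost every initial state, the probability of being in $\CC\setminus B_k$ at $i\ge0$ given times with consecutive spacing $s_k$ is at most $\lambda^{i-1}$. In particular, $\P[H_k]\le\lambda^k\to0$.

So, almost surely on $E_t$, there is a least $k\ge1$ for which $H_k$ fails. For this $k$, we have $\omega_r\in B_k$ for some $r\in\Gamma_k$, and $H_{k-1}$ occurs. (Here $H_0$ is the sure event.) Thus
$$
u(t)\le\sum_{k\ge1}\sum_{r\in\Gamma_k}\P\big[\omega_r\in B_k,\ H_{k-1}\big].
$$
It remains to check that $\P[H_{k-1}\mid\omega_r]\le\lambda^{k-2}$. This is trivial if $k=1$ or $s_{k-1}=0$. Otherwise $\Gamma_{k-1}$ has $k$ points, of which $i$, say, are at most $r$. Given $\omega_r$, the past and the future are independent. By reversibility, each is distributed as the process started from $\omega_r$. Hence $\P[H_{k-1}\mid\omega_r]\le\lambda^{i-1}\lambda^{k-i-1}=\lambda^{k-2}$.
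\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.rev}(i)]
Let $\lambda=(p+e^{-\beta})/2$, so that $p<\lambda<e^{-\beta}$. Proposition~\ref{p.product} gives
\begin{equation}\label{e.sup}
u(t)\le\Big(\sum_{k\ge1}(k+1)\lambda^{k-2}e^{\beta k}\Big)\ \sup_{s>0}\,e^{-\beta t/s}\,\pi(T_sf>\lambda),
\end{equation}
and the series converges. By Chebyshev's inequality and (\ref{e.decorr}), $\pi(T_sf>\lambda)\le(\lambda-p)^{-2}d(2s)$.
\end{proof}

\subsection{The sharp constant for exponential decorrelation}

When $d(t)=O(e^{-\gamma t})$, Chebyshev's inequality gives $\pi(T_sf>\lambda)=O(e^{-2\gamma s})$. We will double this exponent by working in complex time.

For a reversible semigroup $T_t=e^{tQ}$, define $T_z=e^{zQ}$ for $\Re z\ge0$ by the spectral theorem. We use the following theorem of Liskevich and Perelmuter \cite{LP}; see also \cite[Theorem~1]{HKV}. For every strongly continuous self-adjoint Markov semigroup, every $q\in(1,\infty)$ and every bounded $g$,
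\begin{equation}\label{e.LP}
\|T_zg\|_q\le\|g\|_q\qquad\text{if }|\arg z|<\arccos|1-2/q|.
\end{equation}
We combine it with the Phragm\'en--Lindel\"of principle, in the spirit of Coulhon and Sikora's proof of Gaussian heat kernel bounds \cite{CS}.

\begin{lemma}\label{l.level}
Under the hypotheses of Theorem~\ref{t.exp}(i), for all $s>0$ and $\zeta\in(0,1)$,
$$
\pi(T_sf>p+\zeta)\le\exp\Big(-4\gamma s+4\sqrt{\gamma s\log(1/\zeta)}\Big).
$$
\end{lemma}

\begin{proof}
Let $g=f-p$, so that $|g|\le1$. Since $(g,T_tg)=O(e^{-\gamma t})$, the spectral measure of $g$ for $-Q$ is supported in $[\gamma,\infty)$. Hence $\|T_zg\|_2\le e^{-\gamma\Re z}$.

Let $B=\{T_sg>\zeta\}$. We may assume that $\pi(B)>0$, and $\pi(B)<1$ because $g$ has mean zero. Write $\pi(B)=e^{-4\gamma r}$ with $r>0$. We must show that
\begin{equation}\label{e.goal}
r\ge s-\sqrt{s\log(1/\zeta)/\gamma},
\end{equation}
so we may also assume that $r<s$.

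The function
$$
F(z)=\frac1{\pi(B)}\int_BT_zg\,d\pi
$$
is holomorphic in $\{\Re z>0\}$ and continuous on its closure. By H\"older's inequality, $|F(z)|\le e^{4\gamma r/q}\|T_zg\|_q$. Taking $q=2$ gives
\begin{equation}\label{e.F2}
|F(z)|\le\exp(2\gamma r-\gamma\Re z).
\end{equation}
If $\theta=\arg z$ satisfies $0<|\theta|<\pi/2$, then (\ref{e.LP}) applies for $2\le q<2/(1-\cos\theta)$. Letting $q$ increase to this limit,
\begin{equation}\label{e.Fq}
|F(z)|\le\exp\big(2\gamma r(1-\cos\theta)\big).
\end{equation}
By continuity, (\ref{e.Fq}) holds for all $|\theta|\le\pi/2$.

On the domain $D=\{\Re z>0,\ |z|>r\}$, consider
$$
H(z)=F(z)\exp\big(\gamma z-2\gamma r+\gamma r^2/z\big).
$$
By (\ref{e.F2}), $|H(z)|\le\exp(\gamma r^2\Re(1/z))$. So $H$ is bounded on $D$, and $|H|\le1$ on the part of $\partial D$ in the imaginary axis. On the arc $z=re^{i\theta}$, the exponential factor has modulus $\exp(2\gamma r(\cos\theta-1))$, so (\ref{e.Fq}) gives $|H|\le1$ there too. By the Phragm\'en--Lindel\"of principle, $|H|\le1$ on $D$. At $z=s$ this reads
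$$
\zeta<F(s)\le\exp\big(-\gamma(s-r)^2/s\big),
$$
which implies (\ref{e.goal}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.exp}(i)]
Fix $\theta\in(0,1)$ and $\beta<\ell$, and take $\lambda$ as in (\ref{e.sup}). Lemma~\ref{l.level} and the inequality $4\sqrt{xy}\le4\theta x+y/\theta$ give
$$
\pi(T_sf>\lambda)\le(\lambda-p)^{-1/\theta}e^{-4(1-\theta)\gamma s}.
$$
By (\ref{e.sup}),
$$
u(t)\le C_{p,\beta,\theta}\,\sup_{s>0}e^{-4(1-\theta)\gamma s-\beta t/s}=C_{p,\beta,\theta}\exp\big(-4\sqrt{(1-\theta)\gamma\beta t}\,\big).
$$
Now take $\theta$ small and $\beta$ close to $\ell$.
\end{proof}

\section{Examples concerning Theorems \ref{t.general}, \ref{t.rev} and \ref{t.exp}}\label{s.examples}

\subsection{A process for which Theorem \ref{t.general} is sharp}

The process repeatedly tosses a $p$-coin and displays the result for a while. The longer the current run of successes, the longer the next result is displayed.

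\begin{proof}[Proof of Theorem~\ref{t.general}(ii)]
Put $L_k=N(p^k)$ for $k\ge0$. Since $d=1$ near $0$, we have $0<L_0\le L_1\le\cdots$. In discrete time these are integers.

Time is divided into consecutive blocks, each with a type $k\ge0$ and a colour $\xi\in\{0,1\}$. A block of type $k$ has length $L_k$. Its colour is chosen when it begins, and equals $1$ with probability $p$, independently of the past and of its type. After a block of type $k$ and colour $1$, the next block has type $k+1$ with probability $L_k/L_{k+1}$. In all other cases the next block has type $0$.

Let $\omega_t=(k,\xi,r)$ record the type and colour of the current block and the time $r\in(0,L_k]$ until the next one begins. This is a Markov process. Take $\CC=\{\xi=1\}$.

The successive types form an irreducible chain, with finite invariant measure $p^k/L_k$. Weighting by the lengths, we obtain an ergodic stationary law for $\omega_t$. Under it, the type is $k$ with probability $(1-p)p^k$, the remaining time is uniform given the type, and the colour is an independent $p$-coin.

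We check (\ref{e.decorr}). If $s<r$, then $T_sf(k,\xi,r)=\xi$. If $s\ge r$, then time $s$ is covered by a later block. Whether a given later block covers $s$ is decided before its colour is chosen, so $T_sf(k,\xi,r)=p$. Therefore
$$
\Var[T_sf]=\pi(r>s)\,\Var[f].
$$
If no $L_k$ exceeds $s$, this is zero. Otherwise, let $j$ be minimal with $L_j>s$. Then $\pi(r>s)\le\pi(k\ge j)=p^j$, and $p^j\le d(2s)$ because $s<N(p^j)$.

For the tail, suppose that the current block has type $k+1$ and colour $1$. Then the preceding blocks had types $k,k-1,\dots,0$, and all had colour $1$. By stationarity,
$$
u(t)\ge(1-p)p^{k+2}\qquad\text{for }t\le L_0+\dots+L_k.
$$
Given $t>0$, let $k\ge1$ be minimal with $p^k\le\Psi(\ell t)$. By (\ref{e.J}),
$$
\ell t\le J(p^k)=\sum_{j=1}^k\int_{p^j}^{p^{j-1}}N(x)\,\frac{dx}x\le\ell\sum_{j=1}^kL_j.
$$
Since $p^k>p\,\Psi(\ell t)$, we conclude that $u(t)\ge(1-p)p^3\,\Psi(\ell t)$.
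\end{proof}

\noindent{\bf Remark.} This also answers the question of Aimino and Freitas. Take discrete time and $d(2n)=\exp(-2n^\alpha)$. Let $\Sigma$ be the shift $(\omega_0,\omega_{-1},\dots)\mapsto(\omega_{-1},\omega_{-2},\dots)$, and let $\varphi=f(\omega_0)-p$. For every bounded $\psi$, the Markov property gives
$$
\big|\E[\varphi\cdot\psi\circ\Sigma^n]\big|\le\|\psi\|_\infty\|T_nf-p\|_2\le\|\psi\|_\infty e^{-n^\alpha},
$$
which is the hypothesis of \cite[Theorem~2]{AF}. Yet the $n$th Birkhoff average of $\varphi$ equals $1-p$ with probability at least $\exp(-O(n^{\alpha/(1+\alpha)}))$. So their exponent cannot be improved under that hypothesis.

\subsection{A reversible chain with a heavy exit time tail}

Both reversible lower bounds come from the next proposition. Throughout this subsection, $c_p$ denotes a positive constant that depends only on $p$ and may change from line to line.

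\begin{proposition}\label{p.example}
Let $p\in(0,1)$, and let $\nu$ be a probability measure on $(0,\infty)$. There are an irreducible reversible chain in continuous time, on a countable state space, and an event $\CC$ of probability $p$ such that, for all $t\ge0$,
\begin{align}
\P[\omega_0,\omega_t\in\CC]-p^2&\le p(1-p)\int e^{-\gamma t}\,\nu(d\gamma),\label{e.excorr}\\
u(t)&\ge c_p\int(1+\gamma t)^{-3/2}\,e^{-4\sqrt{\gamma\ell t}}\,\nu(d\gamma).\label{e.extail}
\end{align}
\end{proposition}

\begin{proof}[Proof of Theorems~\ref{t.rev}(ii) and~\ref{t.exp}(ii)]
By reversibility, (\ref{e.excorr}) gives (\ref{e.decorr}). Theorem~\ref{t.exp}(ii) is the case where $\nu$ is a point mass. For $\beta>\ell$ and any $s>0$, the integrand in (\ref{e.extail}) is at least
$$
c_{p,\beta}\,e^{-4\sqrt{\gamma\beta t}}\ge c_{p,\beta}\,e^{-2\gamma s-2\beta t/s}.
$$
Integrating and taking the supremum over $s$ gives Theorem~\ref{t.rev}(ii).
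\end{proof}

The chain is built from traps that lie in $\CC$ and hold the process for a long time. Each trap creates a slowly decaying eigenfunction. We place the trap at the end of a long path with a drift, which lies mostly outside $\CC$, and arrange for the two contributions of this eigenfunction to the correlation to cancel exactly.

For an integer $m\ge1$, put
$$
a=(m+1)^2,\qquad b=m^2,\qquad n=\big\lceil \ell m(2m+1)+\ell/p+m\big\rceil.
$$
Let $Y$ be the birth and death chain on $\{0,\dots,n+1\}$ with the following rates. For $1\le x\le n$, it jumps from $x$ to $x-1$ at rate $a$ and from $x-1$ to $x$ at rate $b$. It jumps between $n$ and the trap $n+1$ at rate $1/m$ in each direction.

The measure $\mu(x)=(b/a)^{\min(x,n)}$ is reversible for $Y$. Its total mass $Z$ is at most $a/(a-b)+1\le3m$. Also $\log(a/b)\le2/m$ and $2n/m\le4\ell m+2\ell+2\ell/p+4$. Hence
\begin{equation}\label{e.trapmass}
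\mu(n+1)/Z\ge c_p\,m^{-1}e^{-4\ell m}.
\end{equation}
Let $A$ be the generator of $Y$ killed at $0$. It is self-adjoint on $L^2(\{1,\dots,n+1\},\mu)$.

\begin{lemma}\label{l.arm}
There is a function $G:\{1,\dots,n+1\}\to[-p,1-p]$ with $G(n+1)=1-p$ such that $(G,e^{tA}G)_\mu\le e^{-t}(G,G)_\mu$ for all $t\ge0$.
\end{lemma}

\begin{proof}
Functions are extended by $0$ at the site $0$. We first show that $-A$ has at most one eigenvalue below $1$. Suppose that $\varphi(n+1)=0$, and put $y_x=\sqrt{\mu(x)}\,\varphi(x)$. Dropping the last edge from the Dirichlet form and using the triangle inequality in $\ell^2$,
$$
(\varphi,-A\varphi)_\mu\ge\sum_{x=1}^n\big(\sqrt a\,y_x-\sqrt b\,y_{x-1}\big)^2\ge\big(\sqrt a-\sqrt b\big)^2\sum_{x=1}^ny_x^2=(\varphi,\varphi)_\mu.
$$
These $\varphi$ form a hyperplane, so the second smallest eigenvalue is at least $1$ by the min-max principle.

Let $\rho>0$ be the smallest eigenvalue of $-A$, with positive eigenfunction $\phi$. It is enough to find $G$, with the stated values, that is orthogonal to $\phi$. Normalize $\phi$ so that $\sigma(x)=\mu(x)\phi(x)$ is a probability measure, and put $M_x=\sum_{y\ge x}\sigma(y)$. We claim that
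\begin{equation}\label{e.claim}
M_{n+1}\le p.
\end{equation}

Multiply the eigenvalue equation at $y$ by $\mu(y)$ and sum over $y\ge x$. This gives
\begin{align}
a\,\mu(x)\big(\phi(x)-\phi(x-1)\big)&=\rho M_x\qquad(1\le x\le n),\label{e.flux1}\\
\big(M_{n+1}-\sigma(n)\big)/m&=\rho M_{n+1}.\label{e.flux2}
\end{align}
By (\ref{e.flux1}), $\sigma(x)=(\rho/a)\sum_{y=1}^x(b/a)^{x-y}M_y$ for $x\le n$. Since $M_x\le M_y\le1$ in this sum,
\begin{equation}\label{e.sigma}
\frac{\rho\,\big(1-(b/a)^x\big)}{a-b}\,M_x\le\sigma(x)\le\frac{\rho}{a-b}.
\end{equation}
We have $M_1=1$, $M_{x+1}=M_x-\sigma(x)$ and $\sum_{x\ge1}(b/a)^x=b/(a-b)\le m$. So the lower bound in (\ref{e.sigma}) yields
\begin{equation}\label{e.Mn}
M_{n+1}\le\exp\Big(-\rho\,\frac{n-m}{a-b}\Big).
\end{equation}
Suppose that $M_{n+1}>p$. Then (\ref{e.flux2}), the upper bound in (\ref{e.sigma}), and the choice of $n$ give
$$
\frac1\rho=m+\frac{\sigma(n)}{\rho M_{n+1}}\le m+\frac1{(a-b)p}\le\frac{n-m}{\ell\,(a-b)},
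$$
where we used $a-b=2m+1$. Now (\ref{e.Mn}) gives $M_{n+1}\le e^{-\ell}=p$, a contradiction. This proves (\ref{e.claim}).

Set $G(n+1)=1-p$, and $G(x)=-(1-p)M_{n+1}/(1-M_{n+1})$ for $x\le n$. Then $(G,\phi)_\mu=0$, and $G\ge-p$ by (\ref{e.claim}).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.example}]
We proceed in four steps.

\medskip\noindent\emph{Step 1: doubling the path.} As in the example of \cite[Section~3.1]{HMP}, a symmetry at the origin will erase correlations. Let $\kappa=p(1-p)$. Define a chain on $V_m=\{-n-1,\dots,n+1\}$ whose absolute value evolves as $Y$. Each excursion from $0$ is independently positive with probability $\kappa/(1+\kappa)$, and negative otherwise. This chain is reversible for the probability measure $\pi_m$ given, for $x>0$, by
$$
\pi_m(0)=\frac{\mu(0)}Z,\qquad \pi_m(x)=\frac{\kappa}{1+\kappa}\,\frac{\mu(x)}Z,\qquad\pi_m(-x)=\frac1{1+\kappa}\,\frac{\mu(x)}Z.
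$$
Put $h(0)=p$, $h(x)=p+G(x)$ and $h(-x)=p-\kappa G(x)$. Then $0\le h\le1$ and $h(n+1)=1$. Averaging $h$ over the sign gives $p$ at every distance from the origin. In particular, $h$ has mean $p$ under $\pi_m$.

\medskip\noindent\emph{Step 2: joining the scales.} For $m\ge1$ and $j\in\mathbb Z$, put
$$
\gamma_{m,j}=(1+1/m)^j,\qquad w_{m,j}=\frac{\nu\big((\gamma_{m,j-1},\gamma_{m,j}]\big)}{m(m+1)}.
$$
These weights sum to $1$. For each pair with $w_{m,j}>0$, take a copy $V_{m,j}$ of $V_m$, with all rates multiplied by $\gamma_{m,j}$ and with the measure $w_{m,j}\pi_m$. Together these measures form a probability measure $\bar\pi$.

List the copies in any order. Join the origins of consecutive copies by an edge whose conductance is the smaller of their two masses. The resulting chain $X$ is irreducible and reversible for $\bar\pi$. It does not explode, since each copy is finite and is left at rate at most $2$. Write $P_t$ for its semigroup.

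Given the trajectory of $X$ with the signs removed, the excursions have independent signs with the law from Step~1. So $P_th=p$ at every origin. By the strong Markov property, paths that have visited an origin contribute nothing to $P_t(h-p)$. On $V_{m,j}$, therefore, $P_t(h-p)$ equals $e^{\gamma_{m,j}tA}G(x)$ at $x>0$, and $-\kappa$ times this at $-x$. Lemma~\ref{l.arm} gives
\begin{equation}\label{e.copy}
\sum_{V_{m,j}}\bar\pi\,(h-p)\,P_t(h-p)\le e^{-\gamma_{m,j}t}\sum_{V_{m,j}}\bar\pi\,(h-p)^2.
\end{equation}

\medskip\noindent\emph{Step 3: turning $h$ into an event.} Attach to $X$ a colour $\xi_t\in\{0,1\}$. It is resampled just after each jump of $X$, and also at rate $\gamma_{m,j}$ while $X$ is in $V_{m,j}$. At each resampling it is set to $1$ with probability $h(X_t)$. Let $\omega_t=(X_t,\xi_t)$ and $\CC=\{\xi=1\}$.

Write $h_1=h$ and $h_0=1-h$. The chain $\omega$ is reversible for $\pi(x,\xi)=\bar\pi(x)h_\xi(x)$, and it is irreducible on the states of positive mass. Also $\pi(\CC)=p$.

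Let $q(x)\ge\gamma_{m,j}$ be the total resampling rate at $x\in V_{m,j}$. Splitting according to whether a resampling occurs by time $t$,
$$
T_tf(x,\xi)=P_th(x)+e^{-q(x)t}\big(\xi-h(x)\big).
$$
Consequently,
$$
\P[\omega_0,\omega_t\in\CC]-p^2=\sum\bar\pi\,\Big((h-p)\,P_t(h-p)+e^{-qt}h(1-h)\Big).
$$
The function $(h-p)^2+h(1-h)=(1-2p)h+p^2$ has mean $p(1-p)$ on each copy. So, by (\ref{e.copy}), the right side is at most $p(1-p)\sum w_{m,j}e^{-\gamma_{m,j}t}$. Each $\gamma$ was rounded up to $\gamma_{m,j}$, and (\ref{e.excorr}) follows.

\medskip\noindent\emph{Step 4: the tail.} At the site $n+1$ of $V_{m,j}$ the colour is always $1$, and $X$ leaves this site at rate $\gamma_{m,j}/m$. Sum, over all copies, the probability of starting there and not moving until time $t$. By (\ref{e.trapmass}), and since rounding increases $\gamma$ by a factor at most $1+1/m$,
$$
u(t)\ge c_p\int\sum_{m\ge1}m^{-3}\exp\Big(-4\ell m-\frac{\gamma t}m-\frac{\gamma t}{m^2}\Big)\,\nu(d\gamma).
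$$
For each $\gamma$, keep only the term $m=\lfloor\sqrt{\gamma t/(4\ell)}\rfloor+1$. It satisfies
$$
4\ell m\le2\sqrt{\gamma\ell t}+4\ell,\qquad \frac{\gamma t}m\le2\sqrt{\gamma\ell t},\qquad\frac{\gamma t}{m^2}\le4\ell,\qquad m^{-3}\ge c_p(1+\gamma t)^{-3/2}.
$$
This proves (\ref{e.extail}).
\end{proof}

\subsection{The remaining gap}

For reversible processes, the two parts of Theorem~\ref{t.rev} differ by a factor $2+\epsilon$ in time. We have removed this factor only for exponential decorrelation in continuous time.

For example, let $d(t)=\exp(-t^\alpha)$ with $\alpha\in(0,1)$, and put $K_\alpha=(1+\alpha)(2\ell/\alpha)^{\alpha/(1+\alpha)}$. Then $\log(1/\Phi(\ell t))=K_\alpha t^{\alpha/(1+\alpha)}$. Theorem~\ref{t.rev} shows that the exponent $\alpha/(1+\alpha)$ is optimal for reversible processes, and that the best constant in front of $t^{\alpha/(1+\alpha)}$ lies between $K_\alpha$ and $2^{\alpha/(1+\alpha)}K_\alpha$.

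\begin{question}
What is this constant for $\alpha\in(0,1)$? What is the sharp constant for exponential decorrelation of a reversible chain in discrete time?
\end{question}

\end{document}
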